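\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\hskn}{S^{[n]}}
\newcommand{\sing}{\mathfrak{S}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\bir}{Bir}
\DeclareMathOperator{\ns}{NS}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Non-natural birational transformations of Hilbert schemes]{On non-natural birational transformations of Hilbert schemes of points on K3 surfaces}
\author{Claude}
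\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a projective K3 surface of Picard rank $\rho\geq 2$. We prove that, apart from finitely many pairs $(\ns(S),n)$, the Hilbert scheme of $n\geq2$ points on $S$ has a birational automorphism which does not come from $S$. There are no exceptions if $n\geq 27$ or $\rho\geq 13$, and both bounds are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a complex projective K3 surface and $n\geq2$. Every automorphism of $S$ acts on the Hilbert scheme of points $\hskn$, which gives an inclusion $\aut(S)\subset\bir(\hskn)$. The elements of this subgroup are called \emph{natural}. The first non-natural examples are due to Beauville \cite[\S6]{beauville}: on a surface of degree $2n$ in $\IP^{n+1}$, the span of $n$ general points cuts out $n$ further points.

For surfaces of Picard rank one, the biregular automorphisms of $\hskn$ were determined in \cite{bcns,cattaneo}. The birational ones were determined by Debarre and Macr\`i \cite{dm} for $n=2$, and by Beri and Cattaneo \cite[Theorem 1.1]{bc} for all $n$; see \cite{bman,yoshioka} for later descriptions of these maps. If $S$ has degree $2t$, the theorem of Beri and Cattaneo expresses the existence of a non-natural element through congruences on a solution of Pell's equation $X^2-t(n-1)Y^2=1$. For each $n$ their condition fails for infinitely many $t$, for instance whenever $t(n-1)$ is a square.

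In higher Picard rank, non-natural automorphisms have been studied for particular surfaces, mostly by composing Beauville involutions \cite{oguiso,lee,al}. The finiteness of the birational automorphism group in families of hyperk\"ahler manifolds is investigated in \cite{dorv,asv}. Our purpose is to remove the hypothesis on the Picard rank from the existence problem solved in \cite{bc}. The answer turns out to be much more uniform than in rank one.

\begin{theorem}\label{thm: main}
Let $S$ be a projective K3 surface of Picard rank $\rho\geq2$ and let $n\geq2$.
\begin{enumerate}
\item[($i$)] If $n\geq27$ or $\rho\geq13$, then $\hskn$ has a non-natural birational automorphism.
\item[($ii$)] The same holds for the remaining values of $n$ and $\rho$, unless the pair $(\ns(S),n)$ belongs to a finite set, up to isometry.
\item[($iii$)] Both bounds in $(i)$ are optimal. We have $\bir(S^{[26]})=\aut(S)$ if $\ns(S)\cong U$, and $\bir(S^{[2]})=\aut(S)$ if $S$ is very general with $\ns(S)\cong U\oplus E_8(-1)\oplus\langle-2\rangle^{\oplus2}$.
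\end{enumerate}
\end{theorem}

For $n\geq27$ the problem is thus settled for all projective K3 surfaces: $\bir(\hskn)=\aut(S)$ if and only if $\rho=1$ and the condition of \cite[Theorem 1.1]{bc} fails. Moreover, when $\aut(S)$ is infinite, one non-natural element forces $\aut(S)$ to have infinite index (Lemma \ref{lemma: natural}).

We call $(S,n)$ \emph{exceptional} if $\rho\geq2$ and $\bir(\hskn)=\aut(S)$. We do not obtain the list of exceptional pairs. We do show that they satisfy the following bounds, of which only the first is claimed to be sharp.
\begin{equation}\label{eq: table}
\begin{array}{c|ccccccccccc}
\rho&2&3&4&5&6&7&8&9&10&11&12\\ \hline
n\leq&26&25&16&11&9&7&6&5&5&4&4
\end{array}
\end{equation}

Like \cite{bc}, we start from the results of Markman \cite{markman} and of Bayer and Macr\`i \cite{bm}, which are recalled in Section \ref{sec: action}. Section \ref{sec: higher} deals with $\rho\geq3$. For an exceptional pair with $n\geq3$, certain walls cut a congruence hyperbolic manifold into two halves of equal volume. The spectral gap of Burger and Sarnak bounds the area of these walls from below, and Siegel's formula computes it. The use of a spectral gap is inspired by the finiteness proof for arithmetic reflection groups in \cite{absw}. In the same section we show that a surface with $\rho\geq13$ has Beauville involutions for every $n$. Section \ref{sec: two} treats $\rho=2$ by adapting Nikulin's method of narrow parts of polygons \cite{nikulin_refl}. In Section \ref{sec: examples} we give the extremal examples and conclude the proof; for $n=2$, statement $(ii)$ follows directly from a finiteness theorem of Nikulin. Siegel's formula and the estimates of local densities are collected in Appendix \ref{sec: siegel}.

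\section{Birational automorphisms of $\hskn$}\label{sec: action}

Throughout the paper we put
\[
m=n-1,\qquad N=\ns(S),\qquad d=|\det N|,\qquad L=\ns(\hskn)=N\oplus\IZ\delta,
\]
where $2\delta$ is the class of the Hilbert--Chow divisor, so that $\delta^2=-2m$. On any even lattice we write $q(x)=x^2/2$. The discriminant group of $L$ is $A_L=A_N\oplus\langle\delta/2m\rangle$. The rays of the positive cone of $L$ form a hyperbolic space $\IH$ of dimension $\rho$.

\subsection{The action on cohomology}

\begin{defi}
A \emph{short root} is a class $e\in L$ with $e^2=-2$. A \emph{long root} is a class $e\in L$ with $e^2=-2m$ and $e\equiv\pm\delta\pmod{mL}$. The corresponding hyperplanes $e^\perp\subset\IH$ are the short and long \emph{walls}. A \emph{chamber} is a component of the complement of all walls, and a \emph{long chamber} is a component of the complement of the long walls.
\end{defi}

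In the Mukai lattice, with $v=(1,0,-m)$, the long roots are the classes $\pm(mw-v)$, where $w$ is an algebraic isotropic vector, not necessarily primitive, with $(v,w)=2$. With this translation we have the following results.

\begin{prop}[{\cite[Lemma 9.2 and \S6]{markman}, \cite[Theorem 12.3]{bm}}]\label{prop: torelli}
\leavevmode
\begin{enumerate}
\item[($i$)] The interior of the movable cone of $\hskn$ defines a chamber $M\subset\IH$.
\item[($ii$)] A Hodge isometry of $H^2(\hskn,\IZ)$ is induced by a birational automorphism if and only if it preserves $M$ and acts as $\pm\id$ on the discriminant group.
\item[($iii$)] The group $\bir(\hskn)$ has a rational polyhedral fundamental domain on the convex hull of the rational points of the closed movable cone.
\end{enumerate}
\end{prop}

Let $G\subset O(L)$ be the group of isometries $g$ which preserve the positive cone, act as $\pm\id$ on $A_N$, and multiply $\delta/2m\in A_L$ by a sign $\epsilon(g)$. This sign is well defined for $m\geq2$. Let $G^s$ be the subgroup acting trivially on $A_N$. The group $G$ permutes the short roots and the long roots. Extending by $\pm\id$ on the transcendental lattice, we see that every element of the stabilizer $G_M$ comes from a birational automorphism, which can be taken symplectic if the element lies in $G^s$.

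Reflections in short roots act trivially on $A_L$. Let now $e=mD-k\delta$, with $D\in N$, be any class of square $-2m$; this means that $k^2=1+mq(D)$. The reflection $R_e(x)=x+(x,e)e/m$ is trivial on $A_N$, and in $A_L$ it sends $\delta/2m$ to $\delta/2m-k^2\delta/m=-\delta/2m$. Thus
\begin{equation}\label{eq: sign}
R_e\in G^s,\qquad\epsilon(R_e)=-1.
\end{equation}
In particular $G=W\rtimes G_M$, where $W\subset G^s$ is generated by the reflections in all roots.

A \emph{side} of $M$ is a facet, which we identify with the root that defines it and is positive on $M$. The class $\delta$ is a side. We use the standard properties of reflection groups: distinct sides have non-negative product, the closed cone $\overline M$ meets each $W$-orbit at most once, and the stabilizer in $W$ of a vector of $\overline M$ is generated by the reflections in the sides orthogonal to it.

Write $\hat e=e/\sqrt{-e^2}$ and define the \emph{height} of a root by $h(e)=(\hat e,\hat\delta)$. A short root $D-k\delta$ has height $k\sqrt m$. A long root $mD-k\delta$ has height $k$. Hence the only walls crossing $\delta^\perp$ are those of the $(-2)$-classes of $N$, and the facet $\delta$ is the nef cone of $S$.

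\begin{lemma}\label{lemma: natural}
An element $\sigma\in\bir(\hskn)$ is natural if and only if $\sigma^*\delta=\delta$. If $\aut(S)$ is a proper subgroup of finite index, then $\bir(\hskn)$ is finite.
\end{lemma}

\begin{proof}
Natural automorphisms fix $\delta$. Conversely, if $\sigma^*\delta=\delta$ then $\sigma^*$ preserves the ample cone of $S$. For $H$ ample on $S$ and $c>0$ small, it therefore maps the ample class $H-c\delta$ to an ample class. So $\sigma$ is biregular and preserves the Hilbert--Chow divisor, and it is natural by \cite{bsarti}.

If $\sigma$ is not natural, $\delta'=\sigma^*\delta$ is another side, of the form $2mD-k\delta$ with $k$ odd and positive. We cannot have $k=1$, because the wall of the root $(\delta'-\delta)/2$ would then cross $M$. Hence $(\delta+\delta')^2>0$. If $\aut(S)$ has finite index, this class is fixed by a subgroup of finite index, so $\bir(\hskn)$ has finite image in $O(L)$. The kernel fixes an ample class and is finite as well.
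\end{proof}

\subsection{A criterion for non-natural automorphisms}

\begin{prop}\label{prop: criterion}
Let $m\geq2$.
\begin{enumerate}
\item[($i$)] If some $g\in G$ with $\epsilon(g)=-1$ preserves a long chamber, then $\hskn$ has a non-natural birational automorphism. It can be chosen symplectic if $g\in G^s$.
\item[($ii$)] This happens if $k^2=1+mq(D)$ for some $D\in N$ and $k\not\equiv\pm1\pmod m$.
\end{enumerate}
\end{prop}

\begin{proof}
After conjugating by an element of $W$, we may assume that $g$ preserves the long chamber containing $M$. A general segment from $M$ to $g(M)$ then crosses only short walls. Hence $wg\in G_M$ for a product $w$ of reflections in short roots. Since $\epsilon(wg)=-1$, this isometry does not fix $\delta$.

In $(ii)$, the class $e=mD-k\delta$ is not proportional to a long root, so $R_e$ fixes a point lying on no long wall. We conclude by \eqref{eq: sign}.
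\end{proof}

The reflections in $(ii)$ were studied by Markman \cite{markman_prime}. For $\rho=1$ they give the symplectic involutions of \cite{bc}.

\section{Surfaces of Picard rank at least three}\label{sec: higher}

We denote by $s_j$ the volume of the unit sphere of dimension $j$.

\subsection{Symplectic automorphisms}

Burger and Sarnak \cite{burger} proved that, for $\rho\geq3$, the non-zero spectrum of the Laplacian on the quotient of $\IH$ by a congruence subgroup of $SO(L)$ is bounded below by
\[
\lambda=\frac{2\rho-3}{4}.
\]
Thus $\int|\nabla\varphi|^2\geq\lambda\int\varphi^2$ for every bounded Lipschitz function $\varphi$ of mean zero on such a quotient.

\begin{prop}\label{prop: spectral}
Let $\rho\geq3$ and $n\geq3$. If all symplectic birational automorphisms of $\hskn$ are natural, then
\[
\frac{\sqrt{2\rho-3}}{s_{\rho-1}}\left(\frac{n-1}{2}\right)^{\rho/2}\leq\min\left\{c_\rho,\ 21\,d^{-1/4}\right\},
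\]
where $c_3=5.73$ and $c_\rho=7.09$ for $\rho\geq4$.
\end{prop}

\begin{proof}
Fix a long chamber $P$. The group $G^s$ permutes the long chambers transitively, and by Proposition \ref{prop: criterion} the character $\epsilon$ is trivial on the stabilizer of $P$ in $G^s$. Let $Z$ be the union of the long walls. Put $u(r)=1-(1-\sqrt\lambda\, r)^2$ for $0\leq r\leq1/\sqrt\lambda$, and $u(r)=1$ for larger $r$. We obtain a well-defined Lipschitz function on $\IH$, vanishing on $Z$, by setting
\[
\varphi(x)=\epsilon(g)\,u(\dist(x,Z))\qquad\text{for }x\in g(P),\ g\in G^s.
\]
It descends to the quotient $V$ of $\IH$ by a sufficiently deep principal congruence subgroup. Since $R_\delta$ acts on $V$ and changes the sign of $\varphi$, the mean of $\varphi$ is zero.

The function $\Phi=(u')^2+\lambda(1-u^2)$ is non-negative and supported in $[0,1/\sqrt\lambda]$. Almost everywhere we have
\[
|\nabla\varphi|^2-\lambda\varphi^2+\lambda=\Phi(\dist(x,Z))\leq\sum_e\Phi(\dist(x,e^\perp)),
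\]
where $e$ runs over the long roots in $\delta+mL$. Take mean values over $V$. The spectral gap and Theorem \ref{thm: siegel}$(ii)$ give
\[
\lambda\leq s_{\rho-1}\left(\frac2m\right)^{\rho/2}\frac{\sing}{\sqrt d}\int_0^\infty\Phi(r)\cosh^{\rho-1}r\,dr,
\]
with $\sing=\sing(N,m)$. Since $\cosh r\leq \exp(r^2/2)$ and $(\rho-1)/2\lambda\leq4/3$, the integral is at most
\[
\sqrt\lambda\int_0^1\left(6(1-y)^2-(1-y)^4\right)\exp(4y^2/3)\,dy<2.12\sqrt\lambda .
\]
Indeed, termwise integration gives $1.8+0.2540+0.0494+0.0092+0.0016+\dots<2.115$. Hence
\[
\sqrt{2\rho-3}\leq4.24\,s_{\rho-1}(2/m)^{\rho/2}\,\sing/\sqrt d,
\]
and the statement follows from Lemma \ref{lemma: densities}.
\end{proof}

\subsection{Beauville involutions}

We write the elements of $U$ as pairs $(a,b)$, with $q(a,b)=ab$, and we set $f=(0,1)$.

\begin{lemma}\label{lemma: polarization}
If $\rho\geq13$ and $n\geq2$, there is a primitive class $H\in N$ with $H^2=2n$ such that the set $E(H)=\{w\in N\mid w^2=0,\ (w,H)=2\}$ is empty.
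\end{lemma}

\begin{proof}
The length $\ell$ of $A_N$ is at most $22-\rho\leq\rho-3$. By \cite[Corollaries 1.13.3 and 1.13.5]{nikulin}, the lattice $N$ is determined by its signature and discriminant form, and $N\cong U\oplus K(-1)$. Here $K$ is positive definite of rank $l=\rho-2\geq11$ and determinant $d$.

Put $H_0=(1,n)$ and $\eta=(-1,n)$ in $U$, so that $\Lambda=H_0^\perp=K(-1)\oplus\IZ\eta$ and $\eta^2=-2n$. The map $w\mapsto w-H_0/n$ identifies $E(H_0)$ with the set of vectors of square $-2/n$ in $\eta/n+\Lambda$. An adelic isometry of $\Lambda_\IQ$, extended by the identity on $H_0$, carries $N$ to a lattice of the same genus. This lattice is isometric to $N$ and contains $H_0$ as a primitive vector. By Theorem \ref{thm: siegel}$(i)$ and Lemma \ref{lemma: densities}$(iii)$, some primitive $H\in N$ of square $2n$ therefore satisfies
\begin{equation}\label{eq: average}
|E(H)|\leq\frac{s_l}{2}\left(\frac2n\right)^{l/2}\left(d^{-1/2}+0.03\right).
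\end{equation}
We have $s_{11}<16.03$, and $s_l<11.84$ for $l\geq12$. If $n\geq3$, the right-hand side is less than $1$ and we are done.

Let $n=2$. The involution $w\mapsto H-w$ acts freely on $E(H)$, so $|E(H)|$ is even. Thus \eqref{eq: average} suffices unless $l=11$ and $d\leq20$, or $l\geq12$ and $d\leq10$. In these cases $\ell\leq3$, because the length of the $2$-part of $A_K$ has the parity of $l$.

By \cite[Theorem 1.10.1]{nikulin} we may then take $K=E_8\oplus K'$, unless $l=11$, $A_K\cong(\IZ/2\IZ)^2\oplus\IZ/4\IZ$ and the discriminant form has no orthogonal summand of order two. In that event the form on $(\IZ/2\IZ)^2$ is that of $D_8$ or $D_4$, and the signature determines the form on $\IZ/4\IZ$. So we may take $K=D_8\oplus D_3$ or $K=D_4\oplus D_7$.

We claim that there is $\xi\in K$ with $q(\xi)\equiv1\pmod 3$ such that $q$ does not take the value $4$ on $\xi+3K$.
\begin{itemize}
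\item For the last two lattices, viewed in $\IZ^{11}$, take $\xi=(1,\dots,1,2)$. No vector of $\xi+3K$ has a zero coordinate.
\item For $K=E_8\oplus K'$, the rank of $K'$ is at least three, so there is a non-zero isotropic class in $K'/3K'$. On this class $q\geq3$. There are $2160$ classes in $E_8/3E_8$ with $q\equiv1$ and only $240$ roots, so on one of these classes $q\geq4$. Take the sum of the two classes.
\end{itemize}
Now let $H=(3,b)+\xi$, where $3b=2+q_K(\xi)$. Then $H^2=4$ and $(H,f)=3$. Suppose $w\in E(H)$. Both $w$ and $H-w$ have non-negative product with $f$, so we may assume $(w,f)\in\{0,1\}$. If $(w,f)=0$, then $w\in\IZ f$ and $3$ divides $(w,H)$, which is false. If $(w,f)=1$, then $H-3w$ is orthogonal to $f$ and $q(H-3w)=-4$. Its component in $K$ lies in $\xi+3K$, which contradicts the choice of $\xi$.
\end{proof}

\begin{prop}\label{prop: beauville}
If $\rho\geq13$, then for all $n\geq2$ the surface $S$ has a birational model of degree $2n$ in $\IP^{n+1}$, and $\hskn$ has a non-natural birational involution.
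\end{prop}

\begin{proof}
Using reflections and a change of sign, we may assume that the class $H$ of Lemma \ref{lemma: polarization} is nef. It is primitive, and no isotropic class has degree $1$ or $2$ with respect to it. By \cite{sd}, the system $|H|$ is base point free and defines a birational morphism onto its image.

A general linear section of codimension two consists of $2n$ distinct points, any $n$ of which span it. Taking residual points gives Beauville's involution. Suppose that it is induced by $\phi\in\aut(S)$. For a general point $p_1$, the point $\phi(p_1)$ then lies in the span of $p_1,\dots,p_n$ for general $p_2,\dots,p_n$. These spans have only $p_1$ in common. So $\phi(p_1)=p_1$, whereas the residual points are distinct from the $p_i$.
\end{proof}

\section{Surfaces of Picard rank two}\label{sec: two}

In this section $\rho=2$, so that $M$ is a polygon, possibly with infinitely many sides. The integer $d$ is the discriminant of the binary form $q|_N$. Hence $d\equiv0,1\pmod4$, and $N$ is isotropic exactly when $d$ is a square.

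\subsection{The highest side of the movable cone}

\begin{lemma}\label{lemma: sides}
Let $(S,n)$ be exceptional. The heights of the sides of $M$ take finitely many values. A side $e$ of height $h>1$ has two neighbours $e_1,e_2$, which meet it in $\IH$ or at infinity. If we put
\[
c_i=(\hat e,\hat e_i)\in[0,1],\qquad y_i=\frac{h(e_i)+c_ih}{\sqrt{h^2-1}},
\]
then
\begin{equation}\label{eq: narrow}
(\hat e_1,\hat e_2)\leq y_1y_2+\sqrt{(1-c_1^2+y_1^2)(1-c_2^2+y_2^2)}-c_1c_2 .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop: torelli}$(iii)$ the sides form finitely many orbits under $\bir(\hskn)$. Heights are constant on orbits because $\delta$ is fixed. If $h>1$, then $e$ and $\delta$ span an indefinite plane, so the stabilizer of $e$ is finite. By the same proposition the side $e$ is a finite union of rational segments.

An end of $e$ in $\IH$ lies on a second side. Consider an end at infinity, given by an isotropic $F\in L$; it satisfies $(F,\delta)>0$. The stabilizer of $F$ in $G$ is infinite. If $w\sigma$ fixes $F$, with $w\in W$ and $\sigma\in G_M$, then both factors fix $F$. Only finitely many $\sigma$ fix $F$ and $\delta$. So the stabilizer of $F$ in $W$ is infinite, and $F$ lies on a second side.

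Finally, complete $\hat e$ and $x=(\hat\delta+h\hat e)/\sqrt{h^2-1}$ to an orthogonal basis by a vector $z$ with $z^2=-1$. We have $x^2=1$ and $\hat e_i=-c_i\hat e+y_ix+z_iz$ with $z_i^2=1-c_i^2+y_i^2$. This gives \eqref{eq: narrow}.
\end{proof}

Three consecutive sides are linearly independent. Their Gram determinant is therefore $2mdx^2$, where $x$ is the index in $L$ of the lattice they span.

\begin{prop}\label{prop: finite two}
For each $n$, only finitely many lattices of rank two occur in exceptional pairs $(S,n)$.
\end{prop}

\begin{proof}
It is enough to bound $d$. Suppose that a highest side has height $h>1$. Then $h^2\geq2$, so $y_i\leq2\sqrt2$ in Lemma \ref{lemma: sides}, and the Gram matrix of $e,e_1,e_2$ is bounded.

Otherwise, each side other than $\delta$ is a $(-2)$-curve of $S$ or has the form $mD-\delta$ with $D$ isotropic and nef. It passes through one of the two ends of the side $\delta$, so $M$ has at most three sides. The virtually cyclic group $G_M$ acts on $M$ with finite covolume, hence $M$ is a triangle. Its Gram matrix is again bounded.
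\end{proof}

\subsection{The lattice $U$}

For $N=U$ we take $f=(0,1)$ to be the unique primitive isotropic nef class. For $e=(a,b)-k\delta$ and $x=(a',b')-k'\delta$ we have
\begin{equation}\label{eq: identity}
aa'(x,e)=a^2q(x)+a'^2q(e)+m(ka'-k'a)^2 .
\end{equation}
A side $e$ has $a=(e,f)\geq0$. If $a=0$, then $e=\delta$ or $e=jmf-\delta$ with $j\geq1$.

\begin{prop}\label{prop: U}
If $N\cong U$ and $n\geq27$, then $(S,n)$ is not exceptional.
\end{prop}

\begin{proof}
Suppose that it is. By Proposition \ref{prop: criterion}$(ii)$, the only square roots of $1$ modulo $m$ are $\pm1$. In particular, if $5\mid m$ then $m$ is a power of $5$ or twice such a power, and $m\geq50$. We can thus choose $p\in\{5,7\}$ with $p\nmid m$ and $p^2\leq m$, and then $i\in\{1,2\}$ with $mi^2\not\equiv1\pmod p$.

We claim that the primitive isotropic class $F=(p^2,mi^2)-ip\delta$ belongs to $\overline M$. It is positive on the sides with $a=0$. For a root $e$ with $a>0$, formula \eqref{eq: identity} becomes
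\[
a(F,e)=p^2q(e)+m(kp-ia)^2 .
\]
If $e$ is long, then $kp-ia\equiv\pm p\pmod m$ and this is non-negative. If $e$ is short, it is non-negative unless $kp=ia$. But then $ab-mk^2=-1$ forces $(a,k)=(p,i)$ and $mi^2\equiv1\pmod p$. This proves the claim.

Choose integers $u,v$ with $pv-miu=1$, and put $\delta'=2m(pu,iv)-(pv+miu)\delta$. Then $\delta'^2=-2m$, $(\delta',F)=0$ and $\delta'\equiv-\delta\pmod{2mL}$. Hence $\delta'^\perp\cong U$, and some $g\in G$ maps $(f,\delta)$ to $(F,\delta')$. Since $G_M$ fixes $f$, it follows that $F\in Wf$. This is impossible for two distinct vectors of $\overline M$.
\end{proof}

\subsection{The other lattices}

We need one more way to apply Proposition \ref{prop: criterion}.

\begin{lemma}\label{lemma: second wall}
Assume that $N$ is anisotropic and unique in its genus, and that $O(N)\to O(A_N)$ is surjective. If $q(D)=r(mr+1)$ for some $D\in N$ and $0<r<m-2$, then $(S,n)$ is not exceptional.
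\end{lemma}

\begin{proof}
Take $D$ in the positive cone and set $\delta'=2mD-(2mr+1)\delta$. Then $\delta'^2=-2m$ and $\delta'/2m=-\delta/2m$ in $A_L$. So $L=\delta'^\perp\oplus\IZ\delta'$, and $\delta'^\perp$ has discriminant group $A_N\subset A_L$. By the hypotheses, there is an isometry $N\to\delta'^\perp$ inducing the identity on $A_N$. Changing its sign if necessary, we get $g\in G$ with $g(\delta)=\delta'$ and $\epsilon(g)=-1$.

As $N$ is anisotropic, all other long walls are at distance at least $\arccosh(m-1)$ from $\delta^\perp$. The same is then true for $\delta'^\perp$. The common perpendicular of these two walls lies on the positive side of both, and its length is $\arccosh(2mr+1)<2\arccosh(m-1)$. Hence it meets no other long wall, and $g$ preserves the long chamber containing it.
\end{proof}

\begin{prop}\label{prop: rank two}
If $\rho=2$ and $n\geq27$, then $(S,n)$ is not exceptional.
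\end{prop}

\begin{proof}
Assume the contrary. We have $m\geq26$, and $d\geq4$ by Proposition \ref{prop: U}.

\smallskip\noindent\emph{Step 1: long sides.}
Let $e'$ be a long root. The product $(\hat e',\hat e)$ lies in $\frac{\sqrt m}2\IZ$ if $e$ is short, and in $\pm1+\frac m2\IZ$ if $e$ is long. So a short neighbour of a long side $e'$ is orthogonal to it. A long neighbour meets it at infinity and has the form $mF-e'$, with $F\in L$ isotropic and orthogonal to $e'$.

By Witt's theorem $e'^\perp\otimes\IQ\cong N\otimes\IQ$. The discriminant $\Delta(e')$ of the lattice $e'^\perp$ is $4d$ or $d$, according as $e'$ has divisibility $m$ or $2m$ in $L$. If $e'$ has two neighbours $e_1,e_2$, there are three possibilities.
\begin{enumerate}
\item[(a)] Both are short. Then $\gamma=(e_1,e_2)\geq3$ and $\gamma^2-4=\Delta(e')y^2$ for an integer $y$. In particular $N$ is anisotropic.
\item[(b)] The side $e_1$ is short and $e_2=mF-e'$. Then $N$ is isotropic. Since $e_1$ and $F$ span a sublattice of $e'^\perp$ of discriminant $(e_1,F)^2$, we have
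\[
2(\hat e_1,\hat e_2)=(e_1,F)\sqrt m\geq\sqrt{m\Delta(e')}>10 .
\]
\item[(c)] Both are long, say $e_i=mF_i-e'$. Then $N$ is isotropic and $2(\hat e_1,\hat e_2)=m(F_1,F_2)-2\geq24$.
\end{enumerate}
Applied to $\delta$, this shows that $M$ is not a triangle. By the proof of Proposition \ref{prop: finite two}, some side has height greater than $1$. Any such height is at least $\sqrt{26}$.

Consequently, if $h(e_i)\leq h$ in Lemma \ref{lemma: sides}, then $y_i^2\leq1.04(1+c_i)^2$. When this holds for both neighbours, \eqref{eq: narrow} gives
\begin{equation}\label{eq: first table}
\begin{array}{c|cccccc}
(2c_1,2c_2)&(0,0)&(0,1)&(0,2)&(1,1)&(1,2)&(2,2)\\ \hline
2(\hat e_1,\hat e_2)<&7&9&10&11&13&15
\end{array}
\end{equation}
If $N$ is isotropic, a highest side is therefore short, by (b) and (c). If $N$ is anisotropic, the two short neighbours of a long side of height $>1$ cannot both have height zero, by (a) and \eqref{eq: narrow}.

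In either case we can fix a short side $e$ of height $h\geq\sqrt{26}$ which is highest among the short sides. If $N$ is isotropic, it is highest among all sides. From now on $e_1,e_2$ denote its neighbours.

\smallskip\noindent\emph{Step 2: at least one neighbour is long.}
Otherwise put $\beta_i=(e,e_i)$, with $\beta_1\leq\beta_2$, and $\gamma=(e_1,e_2)$. The Gram determinant gives
\[
\beta_1^2+\beta_2^2+\gamma^2+\beta_1\beta_2\gamma-4=mdx^2\geq104 .
\]
By \eqref{eq: first table} we cannot have $\beta_1=0$. If $\beta_1=1$, the left-hand side is $108$, $121$, $144$ or $169$, which forces $d=4$. But then all products in $L$ are even, contradicting $\beta_1=1$.

If $\beta_1=\beta_2=2$, the classes $e,\ e+e_1,\ e+e_2$ span a lattice $\langle-2\rangle\oplus U(\gamma+2)$ with $\gamma\leq14$. Its discriminant group has exponent at most $30$. This is impossible, since its subquotient $A_L$ has an element of order $2m$.

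\smallskip\noindent\emph{Step 3: estimates for a long neighbour.}
Let $e_1$ be long and put $\tau=h/\sqrt{h(e_1)^2-1}\in(0,\infty]$. Then
\begin{equation}\label{eq: y1}
y_1^2=\frac{h(e_1)^2}{h^2-1}\leq0.04+\frac{1.04}{\tau^2}.
\end{equation}
If $\tau$ is finite, as it always is for anisotropic $N$, then $h(e_1)\geq25$. We then apply \eqref{eq: narrow} to the side $e_1$, whose neighbours are $e$ and a side $e_0$ of height at most $h$. In cases (a) and (b) respectively we obtain
\begin{align}
\gamma:=(e,e_0)&\leq2+4\tau^2&&\text{if $N$ is anisotropic},\label{eq: aniso}\\
\tfrac12\sqrt{m\Delta(e_1)}&\leq(\tau+1.001)\left(\tau+\sqrt{1+\tau^2}\right)&&\text{if $N$ is isotropic}.\label{eq: iso}
\end{align}
In particular $y_1^2\leq4.2$: this follows from $\gamma\geq3$ in the anisotropic case, and from $h(e_1)\leq h$ in the isotropic case.

If $e_2$ were long too, \eqref{eq: narrow} would give $(\hat e_1,\hat e_2)\leq9.4$. But this product exceeds $1$, as both sides are perpendicular to $e$, so it is at least $m/2-1\geq12$. Hence $e_2$ is short.

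Put $\beta=(e,e_2)\in\{0,1,2\}$ and $(e_1,e_2)=jm$. The Gram determinant now gives
\begin{equation}\label{eq: gram}
mj^2-4+\beta^2=dx^2 .
\end{equation}
Thus $j\geq1$, and $\Delta(e_1)=4d$ if $j$ is odd. Moreover, \eqref{eq: narrow} yields
\[
j\sqrt m\leq(2+\beta)\sqrt{1.04}\;y_1+\sqrt{(1+y_1^2)\left(4-\beta^2+1.04(2+\beta)^2\right)}.
\]
Combined with \eqref{eq: y1}, this gives the following upper bounds for $mj^2$. A dash stands for a bound smaller than $26$.
\begin{equation}\label{eq: second table}
\begin{array}{c|ccccccccc}
\tau^2\geq&1/4&1/2&3/4&1&2&3&4&8&36\\ \hline
\beta=0&114&64&47&38&-&-&-&-&-\\
\beta=1&204&113&83&68&44&36&32&-&-\\
\beta=2&311&172&126&102&66&53&47&37&27
\end{array}
\end{equation}

\smallskip\noindent\emph{Step 4: the isotropic case.}
Here \eqref{eq: first table} gives $j\sqrt m<10$, so $j=1$ and $\Delta(e_1)=4d$. By \eqref{eq: gram}, the integer $m-4+\beta^2$ is a square, hence $m\geq28$. Then $md\geq112$, and \eqref{eq: iso} gives $\tau^2\geq3$. By \eqref{eq: second table}, either $(d,m)\in\{(25,28),(49,49)\}$, or $m=36$ and $d\mid36$.

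For the first two pairs \eqref{eq: iso} gives $\tau^2\geq8$, which contradicts \eqref{eq: second table}. In the last case, write $q=Y(\sqrt d\,X+bY)$ in a suitable basis of $N$. This form represents all multiples of $d$, and in particular $720$. Since $161^2=1+36\cdot720$, Proposition \ref{prop: criterion}$(ii)$ gives a contradiction.

\smallskip\noindent\emph{Step 5: reduction of the anisotropic case.}
Now $\gamma^2-4=\Delta(e_1)y^2$, and $\tau^2\geq(\gamma-2)/4$ by \eqref{eq: aniso}. We solve \eqref{eq: gram} within the bounds \eqref{eq: second table}.

If $j$ is even, then $mj^2\geq104$. So $j=2$ and $\gamma=3,4,5$, with $d=5,12,21$ respectively. The solutions are $(d,m)=(5,32),(5,45),(12,27)$.

If $j$ is odd, then $\gamma=2z$ with $z^2-1=dy^2$. As $d\equiv0,1\pmod4$, the integer $z$ is odd. Hence $\tau^2\geq(z-1)/2\geq1$ and $j=1$.
\begin{itemize}
\item If $z=3$, then $d=8$ and $m\in\{32,35,36,72\}$.
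\item If $z=5$, then $(d,m)=(24,27)$.
\item If $z=7$, then $d\in\{12,48\}$ and $m=48$.
\item If $9\leq z\leq15$, then $d\leq47$ forces $z=9$, and $(d,m)=(5,45)$.
\item If $z\geq17$, then $\beta=2$ and $m=dx^2\in\{28,29,32,33,37\}$. For $m=28,29,37$ we have $d=m$, and the least solutions of $z^2-dy^2=1$ have $z=127,9801,73$. Then $\tau^2\geq36$, which is excluded. This leaves $(d,m)=(8,32),(32,32),(33,33)$.
\end{itemize}

\smallskip\noindent\emph{Step 6: the twelve remaining pairs.}
The form $q|_N$ is primitive. This is automatic unless $d=32$ or $48$, in which case it holds because $m$ is even and $L$ has a short root. For each discriminant in our list, every primitive form is equivalent to the principal form or to its negative. For $d=5,8$ these two are equivalent. For $d=12,24,33,48$ only the negative one represents $-1$ over $\IQ$, as $q|_N$ must since $e\in e_1^\perp$.

Proposition \ref{prop: criterion}$(ii)$ now excludes eight pairs, with the following data.
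\[
\begin{array}{c|c|c|c}
d&q|_N&m&(k,q(D))\\ \hline
5&X^2+XY-Y^2&32&(17,9)\\
8&X^2-2Y^2&32,\ 35,\ 36,\ 72&(17,9),\ (6,1),\ (17,8),\ (17,4)\\
32&X^2-8Y^2&32&(17,9)\\
32&8Y^2-X^2&32&(15,7)\\
12&3Y^2-X^2&48&(23,11)\\
48&12Y^2-X^2&48&(23,11)
\end{array}
\]
The other four are excluded by Lemma \ref{lemma: second wall}.
\[
\begin{array}{c|c|c|c|c|c}
d&q|_N&m&r&D&q(D)\\ \hline
5&X^2+XY-Y^2&45&4&(26,2)&724\\
12&3Y^2-X^2&27&12&(30,40)&3900\\
24&6Y^2-X^2&27&6&(6,13)&978\\
33&8Y^2-XY-X^2&33&2&(6,5)&134
\end{array}
\]
We check its hypotheses. These four lattices are unique in their genera, by the description of the forms above. For $d=5$ we have $O(A_N)=\{\pm\id\}$. For $d=12,24,33$ the group $O(A_N)$ has order four. It is generated by $-\id$ and by the isometry of $N$ given by multiplication by $2+\sqrt3$, $5+2\sqrt6$ and $23+4\sqrt{33}$ respectively.
\end{proof}

\section{Examples and proof of the main theorem}\label{sec: examples}

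\begin{example}[$n=26$, $\rho=2$]\label{ex: 26}
Let $N=U$ and $m=25$. Consider the classes
\[
f,\quad(1,1),\quad(5,5)-\delta,\quad(25,50)-7\delta,\quad(5,20)-2\delta,\quad(2,13)-\delta,
\]
on which $q$ takes the values $0,1,0,25,0,1$. They are non-negative on $\delta$ and on $25jf-\delta$ for $j\geq1$. By \eqref{eq: identity}, they are also non-negative on every root $(a,b)-k\delta$ with $a>0$. For long roots this uses $25\mid a$ and $k\equiv\pm1\pmod{25}$. For short roots it uses $5\nmid a$ and $a^2+(25k-7a)^2\geq25$. So the six classes lie in $\overline M$.

Consecutive classes, in cyclic order, lie on the walls of the roots
\[
\delta,\quad(1,-1),\quad(4,6)-\delta,\quad(3,8)-\delta,\quad(2,12)-\delta,\quad25f-\delta .
\]
Hence $M$ is the hexagon with these sides. Only the side $\delta$ has divisibility $50$ in $L$, so every birational automorphism fixes $\delta$. By Lemma \ref{lemma: natural}, $\bir(S^{[26]})=\aut(S)$.
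\end{example}

\begin{example}[$n=2$, $\rho=12$]\label{ex: 12}
Let $N=U\oplus E_8(-1)\oplus\langle-2\rangle^{\oplus2}$ and let $S$ be very general, so that the only Hodge isometries of its transcendental lattice are $\pm\id$. Then $L=U\oplus E_8(-1)\oplus\langle-2\rangle^{\oplus3}$, and every $\sigma\in\bir(S^{[2]})$ acts trivially on the $2$-elementary group $A_L$.

Let $\Sigma$ be a very general K3 surface with $\ns(\Sigma)\cong L$. Since $m=1$, the roots are the $(-2)$-classes, and we can identify $M$ with the ample cone of $\Sigma$. By the Torelli theorem, $\sigma^*|_L$ is induced by an automorphism of $\Sigma$. By Kond\=o's classification \cite{kondo}, the group $\aut(\Sigma)$ has order two and acts trivially on $\ns(\Sigma)$. Thus $\sigma^*\delta=\delta$, and $\sigma$ is natural.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $(S,n)$ be exceptional. Proposition \ref{prop: beauville} gives $\rho\leq12$. Proposition \ref{prop: rank two} gives the first column of \eqref{eq: table}, and evaluating the inequality of Proposition \ref{prop: spectral} gives the others. This proves $(i)$.

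For $(ii)$ it remains to bound $d$ for fixed $\rho$ and $n$, since there are finitely many lattices of given rank and determinant. This is done in Proposition \ref{prop: finite two} for $\rho=2$, and in Proposition \ref{prop: spectral} for $\rho,n\geq3$. If $n=2$, then $M$ is a chamber of the group generated by the $(-2)$-reflections of $L$, and $G_M$ has finite index in its symmetry group. So $\delta$ has a finite orbit under that symmetry group. By \cite[Theorem 6]{nikulin_ell}, in each rank at least three there are only finitely many hyperbolic lattices containing a non-zero vector with this property. Hence $d$ is bounded.

Finally, $(iii)$ is the content of Examples \ref{ex: 26} and \ref{ex: 12}.
\end{proof}

\appendix
\section{Siegel's formula}\label{sec: siegel}

In this appendix $N$ is any non-degenerate even lattice of rank $l\geq3$, with $d=|\det N|$, and $m$ is any positive integer. Put $\Lambda=N\oplus\IZ\eta$ with $\eta^2=-2m$, and
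\[
Y=\{y\in\eta/m+\Lambda\mid y^2=-2/m\}.
\]
Writing $y=D+(r+1/m)\eta$, the equation of $Y$ becomes $q(D)=mr^2+2r$. Let $\alpha_p$ be its $p$-adic density, that is, the limit as $a\to\infty$ of $p^{-al}$ times the number of solutions modulo $p^a$. We set $\sing=\sing(N,m)=\prod_p\alpha_p$.

\begin{theorem}[Siegel; see \cite{kneser,weil,br}]\label{thm: siegel}
Let $A=(2/m)^{l/2}\,\sing/\sqrt d$.
\begin{enumerate}
\item[($i$)] If $N$ is negative definite, the weighted mean of $|Y|$ over the genus of the coset $\eta/m+\Lambda$ is $s_lA/2$.
\item[($ii$)] Let $N$ be hyperbolic, and let $\Phi\geq0$ be continuous with compact support on $[0,\infty)$. Then the mean of $\sum_{y\in Y}\Phi(\dist(x,y^\perp))$, over a sufficiently deep congruence quotient of the hyperbolic space of $\Lambda$, is
\[
s_{l-1}A\int_0^\infty\Phi(r)\cosh^{l-1}r\,dr .
\]
\end{enumerate}
\end{theorem}

We recall how these constants arise. The group $\mathcal G=\mathrm{Spin}(\Lambda)$ and the stabilizer $\mathrm{Spin}(N)$ of $\eta$ are semisimple and simply connected, so both have Tamagawa number one. In our two signatures $\mathcal G(\IR)$ is transitive on the real quadric $y^2=-2/m$. Consequently $\mathcal G(\IA)$ and $\mathcal G(\IQ)$ are transitive on its adelic and rational points.

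By unfolding, the mean over $\mathcal G(\IQ)\backslash\mathcal G(\IA)$ of the sum of a function over the rational points equals its integral over the adelic quadric. In the hyperbolic case, strong approximation turns this mean into a mean over a single congruence quotient. The finite places contribute $\sing$, and the covolume of $\Lambda$ is $\sqrt{2md}$. The measure $dy/dq$ on the real quadric is $(2/m)^{(l-1)/2}$ times the standard measure on $y^2=-1$. The latter has total mass $s_l$ in case $(i)$. In case $(ii)$ it is $\cosh^{l-1}r\,dr\,d\omega$, where $r\in\IR$ is the signed distance from $x$ to $y^\perp$ and $\omega$ lies on the unit sphere of dimension $l-1$.

\begin{lemma}\label{lemma: densities}
The singular series satisfies:
\begin{enumerate}
\item[($i$)] $\sing\leq4.87\,d^{1/4}$;
\item[($ii$)] $\sing\leq1.35\sqrt d$ if $l=3$, and $\sing\leq1.672\sqrt d$ if $l\geq4$;
\item[($iii$)] $\sing\leq1+0.03\sqrt d$ if $l\geq11$.
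\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be odd. The quadric is smooth modulo $p$, and $\alpha_p=1$ if $p\mid m$. If $p\nmid m$, its equation is $(mr+1)^2-mq(D)=1$. Counting points gives $\alpha_p\leq1+p^{-\lceil u/2\rceil}$, where $u\geq l-v_p(d)$ is the rank of $q$ modulo $p$. In all cases $\alpha_p\leq(1+p^{-2})\,p^{v_p(d)/4}$. With $v=v_2(d)$, it follows that
\begin{equation}\label{eq: odd}
\prod_{p\neq2}\alpha_p\leq\frac{12}{\pi^2}\left(\frac d{2^{v}}\right)^{1/4}.
\end{equation}

For $b$ prime to $c$, let $g(b/c)$ be the mean of $\exp(2\pi i\,bq(D)/c)$ over $N/cN$. Let $g'(b/c)$ be the mean of $\exp(-2\pi i\,b(mr^2+2r)/c)$ over $\IZ/c\IZ$. Then $\sing$ is the sum of $g(b/c)g'(b/c)$ over all $b/c\in\IQ/\IZ$, and $\alpha_2$ is the part of this sum where $c$ is a power of $2$. Squaring the Gauss sum gives
\[
|g(b/c)|^2\leq c^{-l}\,|A_N/cA_N| .
\]
This proves $(iii)$, because $\sum_{c\geq2}(c-1)c^{-11/2}<0.03$.

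It remains to estimate $\alpha_2$. Set $\kappa_l=2^{-l/2}+2^{1-l}$. If $m$ is even, then $g'(b/2^a)=0$ for $a\geq3$. Hence $\alpha_2\leq4$ and $\alpha_2\leq1+\kappa_l2^{v/2}$.

If $m$ is odd, then $g'(1/2)=0$ and $|g'(b/2^a)|=2^{(1-a)/2}$ for $a\geq2$. Hence
\[
\alpha_2\leq1+2^{v/2}\sum_{a\geq2}2^{(a-1-al)/2}\leq1+\kappa_l2^{v/2}.
\]
Here too $\alpha_2\leq4$. Indeed, by homogeneity $\alpha_2$ is $8$ times the measure of the set where $X^2-mq(D)\equiv1\pmod8$, and this measure is at most $1/2$. Together with \eqref{eq: odd}, this proves $(i)$.

For $l\geq4$ we have $\kappa_l\leq3/8$, so $\alpha_2\leq1.375\cdot2^{v/2}$. For $l=3$ we have $v\geq1$, and we claim that $\alpha_2\leq1.11\cdot2^{v/2}$. If $v\geq2$, this follows from $\kappa_3<0.61$. If $v=1$, then $N\otimes\IZ_2$ splits off a vector on which $q$ is odd, so $g(1/2)=0$ and the estimates above give $\alpha_2\leq3/2$. Now $(ii)$ follows from \eqref{eq: odd}.
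\end{proof}

\begin{thebibliography}{99}

\bibitem{absw} I.~Agol, M.~Belolipetsky, P.~Storm and K.~Whyte, \emph{Finiteness of arithmetic hyperbolic reflection groups}, Groups Geom. Dyn. \textbf{2} (2008), 481--498.

\bibitem{al} E.~Amerik and M.~Lozhkin, \emph{An example of potential density on $Hilb^3$ of a K3 surface}, arXiv:2412.05080.

\bibitem{asv} E.~Amerik, A.~Soldatenkov and M.~Verbitsky, \emph{Reflective lattices and hyperk\"ahler manifolds}, arXiv:2605.28593.

\bibitem{bm} A.~Bayer and E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014), 505--590.

\bibitem{beauville} A.~Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, Classification of algebraic and analytic manifolds, Progr. Math. 39, Birkh\"auser, 1983, 1--26.

\bibitem{bc} P.~Beri and Al.~Cattaneo, \emph{On birational transformations of Hilbert schemes of points on K3 surfaces}, arXiv:2005.05187.

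\bibitem{bman} P.~Beri and L.~Manivel, \emph{More birational involutions}, arXiv:2509.10130.

\bibitem{bcns} S.~Boissi\`ere, An.~Cattaneo, M.~Nieper-Wi{\ss}kirchen and A.~Sarti, \emph{The automorphism group of the Hilbert scheme of two points on a generic projective K3 surface}, arXiv:1410.8387.

\bibitem{bsarti} S.~Boissi\`ere and A.~Sarti, \emph{A note on automorphisms and birational transformations of holomorphic symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{140} (2012), 4053--4062.

\bibitem{br} M.~Borovoi and Z.~Rudnick, \emph{Hardy--Littlewood varieties and semisimple groups}, Invent. Math. \textbf{119} (1995), 37--66.

\bibitem{burger} M.~Burger and P.~Sarnak, \emph{Ramanujan duals II}, Invent. Math. \textbf{106} (1991), 1--11.

\bibitem{cattaneo} Al.~Cattaneo, \emph{Automorphisms of Hilbert schemes of points on a generic projective K3 surface}, arXiv:1801.05682.

\bibitem{dm} O.~Debarre and E.~Macr\`i, \emph{On the period map for polarized hyperk\"ahler fourfolds}, Int. Math. Res. Not. (2019), 6887--6923.

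\bibitem{dorv} F.~A.~Denisi, C.~Onorati, F.~Rizzo and S.~Viktorova, \emph{Birational automorphism groups in families of hyper-K\"ahler manifolds}, arXiv:2601.16090.

\bibitem{kneser} M.~Kneser, \emph{Darstellungsma{\ss}e indefiniter quadratischer Formen}, Math. Z. \textbf{77} (1961), 188--194.

\bibitem{kondo} S.~Kond\=o, \emph{Algebraic K3 surfaces with finite automorphism groups}, Nagoya Math. J. \textbf{116} (1989), 1--15.

\bibitem{lee} K.~Lee, \emph{Automorphisms of Hilbert schemes of Cayley's K3 surfaces}, arXiv:2403.07399.

\bibitem{markman} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, Complex and differential geometry, Springer Proc. Math. 8, 2011, 257--322.

\bibitem{markman_prime} E.~Markman, \emph{Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections}, Kyoto J. Math. \textbf{53} (2013), 345--403.

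\bibitem{nikulin} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem{nikulin_refl} V.~V.~Nikulin, \emph{On arithmetic groups generated by reflections in Lobachevsky spaces}, Math. USSR Izv. \textbf{16} (1981), 573--601.

\bibitem{nikulin_ell} V.~V.~Nikulin, \emph{Elliptic fibrations on K3 surfaces}, Proc. Edinb. Math. Soc. \textbf{57} (2014), 253--267; numbering as in arXiv:1010.3904.

\bibitem{oguiso} K.~Oguiso, \emph{A question of Doctor Malte Wandel on automorphisms of the punctural Hilbert schemes of K3 surfaces}, arXiv:1402.4228.

\bibitem{sd} B.~Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem{weil} A.~Weil, \emph{Adeles and algebraic groups}, Progr. Math. 23, Birkh\"auser, 1982.

\bibitem{yoshioka} K.~Yoshioka, \emph{Birational maps of moduli spaces of stable sheaves on a K3 surface induced by Fourier--Mukai transforms}, arXiv:2610.19437.

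\end{thebibliography}

\end{document}
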